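\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\MLTT}{\mathsf{MLTT}}
\newcommand{\FE}{\mathsf{FE}}
\newcommand{\QS}{\mathsf{QS}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ut}{\widetilde{\mathcal{U}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}_2}
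\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{Quasi-Idempotents Without Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shulman proved that function extensionality suffices to split every quasi-idempotent, that is, every function that is idempotent up to a homotopy satisfying one coherence law. He asked whether this hypothesis can be dropped. We show that it cannot, even in Martin-L\"of type theory with $\eta$ rules, W types and a hierarchy of universes. The countermodel is a linear variant of Von Glehn's polynomial model: positions are objects of an abelian category, and homotopies ignore the maps of positions that factor through a projective. We construct such a category whose projectives carry a trace, and use the trace to show that a quasi-idempotent coming from a nodal curve has no splitting.
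\end{abstract}

\section{Introduction}\label{sec:intro}

In 2014, Escard\'o asked whether idempotents split in intensional Martin-L\"of type theory ($\MLTT$). Shulman \cite{Shulman2016} gave an answer in two parts, both adapted from results of Lurie on $\infty$-categories. A function that is only idempotent up to homotopy need not split. If the homotopy satisfies one further coherence law, then the function does split, provided that function extensionality holds.

To state this precisely, write $f \sim g$ for the type $\prod_x f(x) = g(x)$ of homotopies, and $\ap_f$ for the action of $f$ on paths. \emph{Function extensionality} ($\FE$) says that the canonical map $(f = g) \to (f \sim g)$ is always an equivalence.

\begin{definition}
A \emph{quasi-idempotent} on a type $X$ is a function $f : X \to X$ together with
\[
  I : \prod_{x : X} f(f(x)) = f(x)
  \qquad\text{and}\qquad
  J : \prod_{x : X} \ap_f(I(x)) = I(f(x)).
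\]
\end{definition}

\begin{definition}
A \emph{splitting} of $f : X \to X$ is a type $A$ with functions $r : X \to A$ and $s : A \to X$ and homotopies $rs \sim \id_A$ and $sr \sim f$. We write $\QS$ for the principle that every quasi-idempotent has a splitting.
\end{definition}

Every function with a splitting is a quasi-idempotent \cite[\S3]{Shulman2016}, so $\QS$ characterizes the functions that split. Shulman derives $\QS$ from $\FE$ by taking $A$ to be the sequential limit
\[
  \sum_{x : \NN \to X}\ \prod_{n : \NN} f(x_{n+1}) = x_n .
\]
The homotopy $rs \sim \id_A$ must then identify two infinite sequences. The statement of $\QS$, on the other hand, involves no identifications of functions, so one may hope for a better choice of $A$. The type $\sum_x f(x) = x$ works when $X$ is a set, but Escard\'o showed that it fails in general \cite[\S3]{Shulman2016}. Kraus ruled out the next candidate, $\sum_x \sum_{p : f(x) = x} \ap_f(p) = I(x)$; see \cite{ShulmanBlog}. Shulman's first open problem \cite[Open Problem 10.1]{Shulman2016} reads:
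\begin{quote}
Can we split quasi-idempotents in MLTT without assuming function extensionality? In particular, is there any more ``finite'' way to construct such a splitting?
\end{quote}

We show that no construction works. Our starting point is Cavallo and H\"ofer's separation of categorical univalence from $\FE$ \cite{CavalloHofer2026}, which takes place in Von Glehn's polynomial model \cite{Glehn2015,MossGlehn2018}. A type in that model has \emph{shapes} and \emph{positions}. Their argument exploits the fact that a function acts on both while a homotopy sees only the action on shapes. The positions can therefore carry invariants of which homotopy is unaware.

We use a version of this idea in which a homotopy overlooks only part of the action on positions. Positions are taken from an abelian category $\cD$, subject to some closure and size conditions (Definition~\ref{def:position-category}).

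\begin{theorem*}[\ref{thm:model}, \ref{cor:paths}]
For every position category $\cD$, the category $\Fam(\cD)$ is a model of $\MLTT$. Two terms are propositionally equal exactly when they agree on shapes and their actions on positions differ by maps that factor through projectives.
\end{theorem*}

If the projectives carry a trace, then we can measure what a homotopy overlooks. In particular, we can take the trace of the difference between $f \circ f$ and $f$, and this gives an obstruction to splitting $f$.

The difficulty lies in finding $\cD$. Function types require infinite products, and identity types require every object to be a quotient of a projective. In a module category this brings in free modules of infinite rank, whose presence forces the trace to vanish. We instead adjoin large projectives one at a time, in a way that keeps the trace. The result is:

\begin{theorem*}[\ref{thm:main}]
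$\MLTT \nvdash \QS$. Moreover, $\MLTT$ is consistent with the existence of a quasi-idempotent on a type in the first universe that has no splitting in any universe.
\end{theorem*}

\subsection{Outline}

Section~\ref{sec:obstruction} introduces traces, derives the obstruction, and gives the algebraic example to which it will apply. Section~\ref{sec:model} builds the model $\Fam(\cD)$. The central construction is in Section~\ref{sec:positions}, which produces a position category with a trace. Section~\ref{sec:main} combines these to refute $\QS$. In Section~\ref{sec:variations} we show that $\QS$ is strictly weaker than $\FE$, and that even with $\FE$ no splitting can be built from $\Sigma$ and identity types alone. Section~\ref{sec:related} discusses related work.

\section{An obstruction to splitting}\label{sec:obstruction}

For us, $\MLTT$ has $\Pi$, $\Sigma$ and unit types with their judgmental $\eta$ rules, intensional identity types, the empty type, binary sums, natural numbers, W types, and a cumulative hierarchy $\U_0 : \U_1 : \cdots$ of universes closed under these. All computation rules are judgmental. Our underivability result applies a fortiori to every fragment of this theory.

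Models are categories with families \cite{Dybjer1996}, in which syntax is interpreted as usual \cite{Hofmann1997}. To model the universes, we work in ZFC with inaccessible cardinals
\[
  \kappa_0 < \kappa_1 < \cdots < \kappa_\omega < \kappa_{\omega+1} \eqqcolon \Theta .
\]
The letter $\kappa$ always denotes one of these.

\subsection{Traces}

We fix the rings and the element
\[
  S \coloneqq \FF[t], \qquad
  R \coloneqq \{ g \in S \mid g(0) = g(1) \}, \qquad
  c \coloneqq t^2 + t .
\]
Thus $R$ is the coordinate ring of a line with two points identified, and $cS \subseteq R$. The map $\wp(x) \coloneqq x^2 + x$ is additive.

\begin{lemma}\label{lem:c}
$c \notin \wp(R)$.
\end{lemma}
\begin{proof}
If $\wp(x) = c$ in the domain $S$, then $(x+t)(x+t+1) = 0$. Neither $t$ nor $t+1$ lies in $R$.
\end{proof}

A \emph{linear} category is a category enriched in $\FF$-vector spaces. In such a category, sums and differences of morphisms agree.

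\begin{definition}
A \emph{trace} on a linear category $\cP$ is a family of additive maps $\tau \colon \cP(P,P) \to R$ such that
\[
  \tau(uv) = \tau(vu) \qquad\text{and}\qquad \tau(w^2) = \tau(w)^2
\]
for all $u \colon P \to Q$, $v \colon Q \to P$ and $w \colon P \to P$.
\end{definition}

For the rest of this subsection, let $\cP$ be a full subcategory of an additive linear category $\cA$, and let $\tau$ be a trace on $\cP$. A morphism of $\cA$ is \emph{$\cP$-finite} if it factors through a finite direct sum of objects of $\cP$. Such morphisms are closed under addition and under composition with arbitrary morphisms.

\begin{lemma}\label{lem:extension}
The trace extends to additive maps $\tau$ on the $\cP$-finite endomorphisms of the objects of $\cA$. The extension satisfies $\tau(uv) = \tau(vu)$ whenever one of $u,v$ is $\cP$-finite, and $\tau(w^2) = \tau(w)^2$ whenever $w$ is $\cP$-finite.
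\end{lemma}
\begin{proof}
For an endomorphism $w = (w_{ij})$ of a finite sum of objects of $\cP$, set $\tau(w) \coloneqq \sum_i \tau(w_{ii})$. The first law is inherited. In $\tau(w^2) = \sum_{i,j} \tau(w_{ij}w_{ji})$ the terms with $i \neq j$ cancel in pairs, leaving $\sum_i \tau(w_{ii})^2 = \tau(w)^2$.

If $w = ba$ factors through such a sum, set $\tau(w) \coloneqq \tau(ab)$. Given factorizations $w = ba$ and $w' = b'a'$, the maps $a'' \coloneqq \langle a,a' \rangle$ and $b'' \coloneqq [b,b']$ satisfy
\[
  b''a'' = w + w' \qquad\text{and}\qquad \tau(a''b'') = \tau(ab) + \tau(a'b').
\]
If $w = w'$, then $(a''b'')^2 = 0$, so $\tau(a''b'')^2 = 0$ and hence $\tau(ab) = \tau(a'b')$. Thus $\tau$ is well defined, and the same equations show that it is additive.

For $u = ba$, both $\tau(uv)$ and $\tau(vu)$ equal $\tau(avb)$. For $w = ba$, we have $\tau(w^2) = \tau(abab) = \tau(w)^2$.
\end{proof}

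\begin{proposition}\label{prop:obstruction}
Let $e \colon X \to X$, $r \colon X \to A$ and $s \colon A \to X$ be morphisms of $\cA$ such that $sr + e$ and $rs + \id$ are $\cP$-finite. Then $e^2 + e$ is $\cP$-finite and $\tau(e^2+e) \in \wp(R)$.
\end{proposition}
\begin{proof}
Put $g \coloneqq sr$, $u \coloneqq g + e$ and $v \coloneqq rs + \id$. Then $g^2 + g = svr$, so
\[
  e^2 + e = svr + (u^2 + u) + (gu + ug).
\]
All summands are $\cP$-finite. The last bracket has trace $0$, and the one before it has trace $\wp(\tau(u))$. Finally, $\tau(svr) = \tau(vrs) = \tau(v^2 + v) = \wp(\tau(v))$.
\end{proof}

\subsection{An idempotent on the nodal curve}

\begin{example}\label{ex:node}
Define $R$-linear maps
\begin{align*}
  e &\colon S \to S, & e(x) &\coloneqq tx, &
  a &\colon S \to R^2, & a(x) &\coloneqq (cx,\, tcx), \\
  d &\colon R^2 \to R^2, & d(u,v) &\coloneqq (v,\, cu+v), &
  b &\colon R^2 \to S, & b(u,v) &\coloneqq (1+t)u + v .
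\end{align*}
Using $t^2 = c + t$, we find
\begin{equation}\label{eq:node}
  ba = e^2 + e, \qquad ae = da, \qquad eb = bd, \qquad
  ab = \begin{pmatrix} (1+t)c & c \\ c^2 & tc \end{pmatrix}.
\end{equation}
The diagonal entries of $ab$ sum to $c$.
\end{example}

The first equation will supply the homotopy $I$, and the next two will supply the coherence $J$. The last will rule out a splitting.

\begin{remark}\label{rem:swindle}
The matrix trace on finite free $R$-modules does not extend to all free modules. For $F$ of infinite rank we have $F \cong R \oplus F$, which would give $\tau(\id_F) = 1 + \tau(\id_F)$. This is the Eilenberg swindle, and it is the reason we cannot use $R$-modules as positions.
\end{remark}

\section{A linear polynomial model construction}\label{sec:model}

Over the category of sets, the contexts of the polynomial model are set-indexed families of objects of $\mathbf{Set}^{\mathrm{op}}$. We replace $\mathbf{Set}^{\mathrm{op}}$ by an abelian category. Our maps of positions thus point forwards, and products of positions appear where the polynomial model has coproducts.

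\begin{definition}\label{def:position-category}
A \emph{position category} is an abelian category $\cD$ with products of size less than $\Theta$, together with replete full subcategories $\cD_{\kappa_0} \subseteq \cD_{\kappa_1} \subseteq \cdots \subseteq \cD_{\kappa_\omega} \subseteq \cD_\Theta = \cD$. The objects of $\cD_\kappa$ are called \emph{$\kappa$-small}. We require, for each $\kappa$:
\begin{enumerate}
\item[(P1)] $\cD_\kappa$ is closed under kernels, cokernels, extensions, and products of size less than $\kappa$.
\item[(P2)] Products of fewer than $\Theta$ epimorphisms are epimorphisms.
\item[(P3)] $\cD_\kappa$ has at most $\kappa$ isomorphism classes, and its hom-sets have size less than $\kappa$.
\item[(P4)] Every $\kappa$-small object is a quotient of a $\kappa$-small projective of $\cD$ and a subobject of a $\kappa$-small injective of $\cD$.
\end{enumerate}
\end{definition}

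Fix a position category $\cD$ for the rest of this section.

\begin{definition}
An object $\Gamma$ of $\Fam(\cD)$ consists of a set $\Sh\Gamma$ of fewer than $\Theta$ \emph{shapes} and, for each shape $\gamma$, an object $\Gamma_\gamma \in \cD$ of \emph{positions}. A morphism $\sigma \colon \Delta \to \Gamma$ consists of a function on shapes and morphisms $\sigma_\delta \colon \Delta_\delta \to \Gamma_{\sigma(\delta)}$.
\end{definition}

The terminal object has one shape, with positions $0$. Pullbacks are computed on shapes and then on positions. Coproducts are disjoint unions and are stable under pullback. We identify $\cD$ with the full subcategory of objects having one shape. Every object is a coproduct of these.

\begin{definition}
A morphism $p \colon A \to \Gamma$ is a \emph{display map} if each $p_a$ is an epimorphism. We write $K_a \coloneqq \ker p_a$, and $\Sh_\gamma A$ for the set of shapes over $\gamma$. The display map is \emph{$\kappa$-small} if each $\Sh_\gamma A$ has size less than $\kappa$ and each $K_a$ is $\kappa$-small.
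\end{definition}

Display maps are stable under pullback, which does not change the kernels $K_a$. Every map to the terminal object is a display map, and hence so is every product projection. We will use the following standard fact about abelian categories twice.
\begin{itemize}
\item[$(*)$] A commutative square whose horizontal maps are epimorphisms is a pullback if it induces an isomorphism between their kernels.
\end{itemize}

\subsection{Type formers}

\begin{proposition}\label{prop:sigma}
The $\kappa$-small display maps include the identities and are closed under composition and under countable coproducts over a fixed base.
\end{proposition}
\begin{proof}
The kernel of a composite $B_b \to A_a \to \Gamma_\gamma$ of epimorphisms is an extension of $K_a$ by $K_b$. The bounds on shapes hold because $\kappa$ is regular and uncountable.
\end{proof}

This provides unit and $\Sigma$ types, the empty type, binary sums, and the natural numbers $\coprod_{\NN} \Gamma \to \Gamma$, each with its strict universal property. For $\Pi$ types, as in the polynomial model, the shape of a function records an action on positions as well as an action on shapes.

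\begin{proposition}\label{prop:pi}
Let $p \colon A \to \Gamma$ and $q \colon B \to A$ be $\kappa$-small display maps. There is a $\kappa$-small display map $\Pi_A B \to \Gamma$ with a bijection
\[
  \Hom_\Gamma(\Delta, \Pi_A B) \cong \Hom_A(\Delta \times_\Gamma A, B)
\]
natural in arbitrary $\Delta \to \Gamma$.
\end{proposition}
\begin{proof}
A shape of $\Pi_A B$ over $\gamma$ is a family $(b_a, \sigma_a)$ indexed by $a \in \Sh_\gamma A$, where $b_a \in \Sh_a B$ and $\sigma_a \colon K_a \to B_{b_a}$ is a lift of the inclusion $K_a \to A_a$. Put $C_a \coloneqq \coker \sigma_a$. Then $q$ induces an epimorphism $C_a \to A_a/K_a = \Gamma_\gamma$, and by $(*)$ we have
\begin{equation}\label{eq:descent}
  B_{b_a} \cong C_a \times_{\Gamma_\gamma} A_a .
\end{equation}
In particular, $C_a \to \Gamma_\gamma$ has kernel $K_{b_a}$.

The object of positions at this shape is the pullback of $\prod_a C_a \to \prod_a \Gamma_\gamma$ along the diagonal of $\Gamma_\gamma$. Its map to $\Gamma_\gamma$ is an epimorphism by (P2), and the kernel $\prod_a K_{b_a}$ is $\kappa$-small. For fixed $b_a$, two choices of $\sigma_a$ differ by an element of $\cD(K_a, K_{b_a})$. So there are fewer than $\kappa$ shapes over $\gamma$, by (P3) and inaccessibility.

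It suffices to give the bijection, naturally, when $\Delta = V$ has one shape, lying over $\gamma$. The positions of $V \times_\Gamma A$ at $a \in \Sh_\gamma A$ are $V_a \coloneqq V \times_{\Gamma_\gamma} A_a$, and
\[
  0 \to K_a \to V_a \to V \to 0
\]
is exact. A map $V \times_\Gamma A \to B$ over $A$ consists of shapes $b_a \in \Sh_a B$ and morphisms $h_a \colon V_a \to B_{b_a}$ over $A_a$. Restricting $h_a$ to $K_a$ gives a lift $\sigma_a$. Passing to cokernels gives $\bar h_a \colon V \to C_a$ over $\Gamma_\gamma$. The data $(b_a, \sigma_a, \bar h_a)_a$ are precisely a map $V \to \Pi_A B$ over $\Gamma$.

Conversely, such data determine $h_a \coloneqq \bar h_a \times_{\Gamma_\gamma} A_a$ by \eqref{eq:descent}. Under \eqref{eq:descent}, $\sigma_a$ has components $0$ and the inclusion $K_a \to A_a$, so $h_a$ restricts to $\sigma_a$. The two constructions are therefore inverse, and they are natural in $V$.
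\end{proof}

By its universal property, $\Pi_A B$ is stable under pullback.

\begin{proposition}\label{prop:w}
For $\kappa$-small display maps $B \to A \to \Gamma$, the endofunctor $T(Y) \coloneqq \Sigma_A \Pi_B (B \times_\Gamma Y)$ on display maps over $\Gamma$ has an initial algebra. It is $\kappa$-small and stable under pullback.
\end{proposition}
\begin{proof}
We may work over one shape $\gamma$ at a time. Choose an infinite regular cardinal $\lambda < \kappa$ greater than the size of $\Sh_a B$ for every $a \in \Sh_\gamma A$.

Call a map a \emph{summand inclusion} if it is injective on shapes and invertible on positions. By the description of $\Pi$, the functor $T$ preserves summand inclusions. Each shape of $T(Y)$ mentions fewer than $\lambda$ shapes of $Y$, so $T$ also preserves unions of $\lambda$-chains of summand inclusions. Such unions are colimits. Hence the chain $\emptyset \to T\emptyset \to T^2\emptyset \to \cdots$, with unions at limit stages, reaches an initial algebra at stage $\lambda$. Every stage up to $\lambda$ is $\kappa$-small, and every step commutes with pullback.
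\end{proof}

A display map over this algebra is also a display map over $\Gamma$. Initiality thus yields the dependent eliminator for W types, which is uniquely determined by its computation rule.

\begin{proposition}\label{prop:id}
Let $A \to \Gamma$ be a display map, and choose for each shape $a$ an epimorphism $\varepsilon_a \colon P_a \to K_a$ with $P_a$ projective. Let $\Id_A$ have the same shapes as $A$ and positions $A_a \oplus P_a$. Factor the diagonal as
\[
  A \xrightarrow{\ \refl\ } \Id_A \longrightarrow A \times_\Gamma A,
\]
where the maps on positions are $x \mapsto (x,0)$ and $(x,z) \mapsto (x,\, x + \varepsilon_a z)$. Then:
\begin{enumerate}
\item The second map is a display map. It is $\kappa$-small if all $K_a$ and $P_a$ are.
\item The pullback of this factorization along any $\Delta \to \Gamma$ is of the same form.
\item For every display map $C \to \Id_A$, each lift $h \colon A \to C$ of $\refl$ extends along $\refl$ to a section.
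\end{enumerate}
\end{proposition}
\begin{proof}
(1) Under $A_a \times_{\Gamma_\gamma} A_a \cong A_a \oplus K_a$, the map on positions is $\id \oplus \varepsilon_a$. This is an epimorphism with kernel $\ker \varepsilon_a$.

(2) Pullback preserves the kernels $K_a$. The summand $P_a$ maps to zero in $\Gamma_\gamma$, so it is preserved too.

(3) Use the shape $h(a)$ over $a$. On positions, use $h_a$ on the summand $A_a$. On $P_a$, lift the inclusion $P_a \to A_a \oplus P_a$ along the epimorphism $C_{h(a)} \to A_a \oplus P_a$.
\end{proof}

\subsection{Universes}

Choose a representative of each isomorphism class in $\cD_{\kappa_\omega}$. For each representative $E$, choose an exact sequence
\[
  0 \to E \to Q(E) \to C(E) \to 0
\]
in which $Q(E)$ is injective and is $\kappa$-small for the least $\kappa$ for which $E$ is.

\begin{definition}
A shape of $\U$ is a family $u = (E_i)_{i < \lambda}$ of representatives, indexed by a cardinal $\lambda < \kappa_\omega$. Its positions are $\U_u \coloneqq \prod_i C(E_i)$.

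The display map $\Ut \to \U$ has one shape over $u$ for each $i < \lambda$. The positions there are the pullback of $Q(E_i) \to C(E_i)$ along the projection $\U_u \to C(E_i)$, so the kernel is $E_i$.

For $n < \omega$, let $\U_n \subseteq \U$ consist of the shapes with $\lambda < \kappa_n$ and all $E_i$ being $\kappa_n$-small, with the same positions.
\end{definition}

By (P3), $\U_n$ has at most $\kappa_n$ shapes and $\U$ has at most $\kappa_\omega$. In particular, $\U_n \to 1$ is $\kappa_{n+1}$-small.

\begin{proposition}\label{prop:universe}
Every $\kappa_\omega$-small display map $A \to \Gamma$ is a pullback of $\Ut \to \U$. Any map $\Gamma \to \U$ classifying it factors through $\U_n$ if and only if $A \to \Gamma$ is $\kappa_n$-small.
\end{proposition}
\begin{proof}
Given $\gamma$, enumerate $\Sh_\gamma A$ as $(a_i)_{i<\lambda}$ and choose isomorphisms $K_{a_i} \cong E_i$ with representatives. By injectivity, $K_{a_i} \to Q(E_i)$ extends to $A_{a_i} \to Q(E_i)$. This induces $\Gamma_\gamma \to C(E_i)$ on cokernels, and the resulting square is a pullback by $(*)$. Together these maps define $\Gamma \to \U$ and exhibit $A$ as the pullback of $\Ut$.

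Whether a map factors through $\U_n$ depends only on its action on shapes, and $\kappa_n$-smallness is invariant under isomorphism. This gives the second claim.
\end{proof}

\begin{theorem}\label{thm:model}
$\Fam(\cD)$ is a model of $\MLTT$. Up to isomorphism, its types are the $\kappa_\omega$-small display maps, the types in the $n$th universe are the $\kappa_n$-small ones, and the type formers are those described above.
\end{theorem}
\begin{proof}
We use Voevodsky's method of universes \cite[\S\S1.3--1.4]{KapulkinLumsdaine2021}. A type over $\Gamma$ is a map $\Gamma \to \U$, and a term is a lift to $\Ut$. Substitution is composition, and context extension is a chosen pullback.

The method needs objects that represent the premises of the rules. In \cite{KapulkinLumsdaine2021} these come from local cartesian closure, but they only involve dependent products of display maps along display maps, which Proposition~\ref{prop:pi} provides (with $\kappa = \Theta$). In particular, pairs of a type $A$ over $\Gamma$ and a type $B$ over $\Gamma.A$ correspond naturally to maps from $\Gamma$ into the dependent product of $\Ut \times \U \to \Ut$ along $\Ut \to \U$.

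For $\Sigma$, $\Pi$ and W, apply Propositions~\ref{prop:sigma}--\ref{prop:w} to the generic such pair and choose a pullback square classifying the result. Do the same for sums over $\U \times \U$, and for the empty, unit and natural number types over the terminal object. Composition with the classifying maps gives type formers that commute with substitution. Their constructors and eliminators are determined by pullback-stable universal properties. They therefore commute with substitution and satisfy the required $\beta$ and $\eta$ rules.

For identity types, apply Proposition~\ref{prop:id} to $\Ut \to \U$, taking each $P_a$ to be $\kappa$-small for the least $\kappa$ for which $K_a$ is. Classify the result over $\Ut \times_\U \Ut$. The premises of the eliminator are a type $A$, a type $C$ over $\Id_A$, and a lift of $\refl$ to $C$. These are again represented by an iterated dependent product of display maps. Parts (2) and (3) of the proposition give a section in the generic case, and we define the eliminator from it by substitution.

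Finally, choose a closed type classifying $\U_n \to 1$. Its terms over $\Gamma$ are the maps $\Gamma \to \U_n$, which we decode by the inclusion $\U_n \subseteq \U$. By Proposition~\ref{prop:universe}, decoding is a bijection onto the $\kappa_n$-small types. These are closed under all the type formers and include $\U_m$ for $m < n$. So the codes exist uniquely, and they commute strictly with substitution, decoding, and the inclusions $\U_n \subseteq \U_{n+1}$.
\end{proof}

\begin{corollary}\label{cor:paths}
Let $u,v$ be terms of a type $A$ over $\Gamma$, viewed as sections. If they differ on some shape, then $u = v$ has no terms. Otherwise, the terms of $u = v$ are the families
\[
  z_\gamma \colon \Gamma_\gamma \to P_{u(\gamma)}
  \qquad\text{with}\qquad
  \varepsilon_{u(\gamma)} z_\gamma = v_\gamma - u_\gamma .
\]
Reflexivity is the zero family, and substitution acts by precomposition. Such a family exists if and only if each $v_\gamma - u_\gamma \colon \Gamma_\gamma \to K_{u(\gamma)}$ factors through a projective.
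\end{corollary}
\begin{proof}
The description is read off from Proposition~\ref{prop:id}. For the last claim, every map from a projective to $K_a$ lifts along $\varepsilon_a$.
\end{proof}

\section{A position category with a trace}\label{sec:positions}

For a linear category $\cP$, let $\Psh(\cP)$ be the category of linear functors from $\cP^{\mathrm{op}}$ to $\FF$-vector spaces. We identify objects of $\cP$ with representable presheaves. For $y \in Y(V)$ and $g \colon V' \to V$, we write $yg \in Y(V')$ for the restriction.

\subsection{Adjoining one object}

Let $\cP$ be a small linear category with a trace $\tau$, and let $(V_i)_{i \in \Lambda}$ be a family of its objects. By Remark~\ref{rem:swindle}, we cannot simply adjoin the presheaf $F \coloneqq \bigoplus_i V_i$. We adjoin instead a version of $F$ whose endomorphisms come with a designated $\cP$-finite part.

\begin{definition}
The category $\cP[F]$ is the subcategory of $\Psh(\cP) \times \Psh(\cP)$ whose objects are $(V,0)$ for $V \in \cP$ and $(F,F)$. It contains all morphisms between these, except that an endomorphism $(u,u')$ of $(F,F)$ is included only if $u + u'$ is $\cP$-finite.
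\end{definition}

This is closed under composition. Indeed, an endomorphism of $(F,F)$ factoring through $(V,0)$ has the form $(w,0)$ with $w$ being $\cP$-finite, and
\begin{equation}\label{eq:double}
  uv + u'v' = (u + u')v + u'(v + v').
\end{equation}
We regard $\cP$ as a full subcategory of $\cP[F]$. We write $F$ for the new object and $\iota_i \colon V_i \to F$ for the inclusions.

\begin{lemma}\label{lem:adjoin}
The category $\cP[F]$ has the following properties.
\begin{enumerate}
\item For $V \in \cP$, the maps $\iota_i$ induce isomorphisms
\[
  \bigoplus_i \cP(V,V_i) \cong \cP[F](V,F)
  \qquad\text{and}\qquad
  \cP[F](F,V) \cong \prod_i \cP(V_i,V).
\]
\item For every family $g_i \colon V_i \to F$, there is some $g \colon F \to F$ with $g\iota_i = g_i$ for all $i$.
\item The trace on $\cP$ extends to a trace on $\cP[F]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hom-sets in (1) are those of $\Psh(\cP)$. For (2), the $g_i$ induce an endomorphism $u$ of the presheaf $F$, and we take $g \coloneqq (u,u)$.

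For (3), use Lemma~\ref{lem:extension} in $\Psh(\cP)$ to define $\tau(u,u') \coloneqq \tau(u + u')$. This is additive. For $a \colon F \to V$ and $b \colon V \to F$ we have $\tau(ba,0) = \tau(ab)$. For two endomorphisms of $F$, equation \eqref{eq:double} gives
\[
  \tau(uv + u'v') = \tau(v(u+u')) + \tau((v+v')u') = \tau(vu + v'u').
\]
Finally, if $w \coloneqq u + u'$, then $u^2 + u'^2 = w^2 + wu' + u'w$, which has trace $\tau(w)^2$.
\end{proof}

The morphism $g$ in (2) is not unique, so $F$ is only a weak coproduct. This is what avoids the swindle.

\subsection{Eventually determined presheaves}

We now iterate. Let $\cP_0$ have a single object $O$ with endomorphism ring $R$, and let its trace be the identity of $R$. For $\beta < \Theta$, put $\cP_{\beta+1} \coloneqq \cP_\beta[F_\beta]$, using a family $(V_i)_{i \in \Lambda_\beta}$ that lists each object of $\cP_\beta$ exactly $\beth_\beta$ times. Take unions at limit ordinals.

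From now on, $\cP$ denotes $\cP_\Theta$. It has a trace $\tau$ by Lemma~\ref{lem:adjoin}(3), and it contains each $\cP_\beta$ as a full subcategory. The set $\Lambda_\beta$ has size $\beth_\beta$. By induction and inaccessibility, $\cP_\beta$ has fewer than $\kappa$ morphisms whenever $\beta < \kappa$.

\begin{definition}
A presheaf $Y$ on $\cP$ is \emph{$\alpha$-determined} if, whenever $\alpha \le \beta < \Theta$, the map
\[
  Y(F_\beta) \longrightarrow \prod_{i \in \Lambda_\beta} Y(V_i), \qquad y \longmapsto (y\iota_i)_i
\]
is bijective. It is \emph{$\kappa$-small} if, for some $\alpha < \kappa$, it is $\alpha$-determined and $|Y(V)| < \kappa$ for all $V \in \cP_\alpha$. Let $\cD_\kappa \subseteq \Psh(\cP)$ be the full subcategory of $\kappa$-small presheaves, and let $\cD \coloneqq \cD_\Theta$.
\end{definition}

By induction, a $\kappa$-small presheaf has $|Y(V)| < \kappa$ for all $V \in \cP_\kappa$. So the witness $\alpha$ may always be increased below $\kappa$.

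\begin{lemma}\label{lem:determined}
A map between $\alpha$-determined presheaves is determined by its components on $\cP_\alpha$. If those components are all injective, or all surjective, then so are all its components.
\end{lemma}
\begin{proof}
Use induction on $\beta \ge \alpha$. The component at $F_\beta$ is a product of components on $\cP_\beta$.
\end{proof}

\begin{example}\label{ex:determined}
Let $V \in \cP_\alpha$ with $\alpha < \kappa$, and let $Z$ be a vector space of size less than $\kappa$. By the two isomorphisms of Lemma~\ref{lem:adjoin}(1), both the representable $V$ and the presheaf
\[
  Z^V \coloneqq \Hom_{\FF}(\cP(V,-), Z)
\]
are $\alpha$-determined. They are thus $\kappa$-small. The former is projective in $\Psh(\cP)$. The latter is injective, because maps $Y \to Z^V$ correspond to linear maps $Y(V) \to Z$.
\end{example}

\begin{lemma}\label{lem:cover}
Every $\kappa$-small presheaf $Y$ is a quotient of $F_\beta$ for some $\beta < \kappa$.
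\end{lemma}
\begin{proof}
Let $Y$ be $\alpha$-determined with $\alpha < \kappa$. Choose $\delta$ with $\alpha \le \delta < \kappa$ such that $|Y(V)| \le \beth_\delta$ for all $V \in \cP_\alpha$, and put $\beta \coloneqq \delta + 1$. For $\alpha \le \gamma \le \delta$, the space $Y(F_\gamma)$ is a product of at most $\beth_\delta$ earlier values of $Y$. By induction, $|Y(V)| \le 2^{\beth_\delta} = \beth_\beta$ for all $V \in \cP_\beta$.

We can therefore choose $y_i \in Y(V_i)$ for $i \in \Lambda_\beta$ so that every element of every $Y(V)$ with $V \in \cP_\beta$ occurs. Let $y \in Y(F_\beta)$ satisfy $y\iota_i = y_i$. The corresponding map $F_\beta \to Y$ is surjective on $\cP_\beta$.

It is also surjective at $F_\beta$. Given $y' \in Y(F_\beta)$, choose $g_i \colon V_i \to F_\beta$ with $yg_i = y'\iota_i$, and take $g$ as in Lemma~\ref{lem:adjoin}(2). Then $yg\iota_i = y'\iota_i$ for all $i$, so $yg = y'$.

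Both presheaves are $(\beta+1)$-determined, so the map is surjective everywhere by Lemma~\ref{lem:determined}.
\end{proof}

\begin{theorem}\label{thm:positions}
$\cD$ is a position category. It contains $\cP$ as a full subcategory of projectives, and every morphism of $\cD$ that factors through a projective is $\cP$-finite.
\end{theorem}
\begin{proof}
Products of vector spaces are exact. Hence the $\alpha$-determined presheaves are closed in $\Psh(\cP)$ under kernels, cokernels, extensions and products. Fewer than $\kappa$ many $\kappa$-small presheaves have a common witness $\alpha < \kappa$, and the size bounds are preserved by inaccessibility. So $\cD$ is abelian, its kernels, cokernels and products are computed pointwise, and (P1) and (P2) hold.

Lemma~\ref{lem:cover} gives the projectives required by (P4). If $Y$ is $\kappa$-small with witness $\alpha$, then the canonical map
\[
  Y \longrightarrow \prod_{V \in \cP_\alpha} Y(V)^V
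\]
has a $\kappa$-small injective codomain. It is injective on $\cP_\alpha$, hence a monomorphism by Lemma~\ref{lem:determined}. This proves (P4).

The bound on hom-sets in (P3) follows from Lemma~\ref{lem:determined}. Applying the last construction to $Y$ and then to the cokernel exhibits $Y$ as the kernel of a map between two products of the displayed form. Up to isomorphism, such a product is specified by an ordinal $\alpha < \kappa$ and a family of dimensions less than $\kappa$ indexed by $\cP_\alpha$. There are $\kappa$ such specifications, so $\cD_\kappa$ has at most $\kappa$ isomorphism classes.

Finally, Lemma~\ref{lem:cover} shows that every projective of $\cD$ is a retract of an object of $\cP$.
\end{proof}

\begin{lemma}\label{lem:modules}
There is an additive functor $M \mapsto \widehat M$ from countable $R$-modules to $\cD_{\kappa_0}$, with an isomorphism $\widehat R \cong O$ that respects the actions of $R$.
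\end{lemma}
\begin{proof}
Each $\cP(O,V)$ is an $R$-module by precomposition. Put $\widehat M \coloneqq \Hom_R(\cP(O,-), M)$. This presheaf is $0$-determined by Lemma~\ref{lem:adjoin}(1), and $\widehat M(O) \cong M$, so it is $\kappa_0$-small.

Composition in $\cP$ defines a map $\cP(-,O) \to \widehat R$ that respects the actions of $R$ and is bijective at $O$. It is an isomorphism by Lemma~\ref{lem:determined}.
\end{proof}

\section{A quasi-idempotent without a splitting}\label{sec:main}

We work in the model $\Fam(\cD)$ for the category $\cD$ of Theorem~\ref{thm:positions}. Lemma~\ref{lem:modules} turns Example~\ref{ex:node} into morphisms
\[
  e \colon \widehat S \to \widehat S, \qquad
  a \colon \widehat S \to O^2, \qquad
  b \colon O^2 \to \widehat S, \qquad
  d \colon O^2 \to O^2
\]
of $\cD$ that satisfy \eqref{eq:node}. Let $X : \U_0$ be a closed type with one shape and positions $\widehat S$. Let $f : X \to X$ be the function given by $e$.

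\subsection{The quasi-idempotent}

\begin{proposition}\label{prop:quasi}
The function $f$ is a quasi-idempotent.
\end{proposition}
\begin{proof}
Let $\varepsilon \colon P \to \widehat S$ be the epimorphism that defines the identity type of $X$. Since $O^2$ is projective, there is $\tilde b \colon O^2 \to P$ with $\varepsilon \tilde b = b$. Then $\varepsilon \tilde b a = e^2 + e$. By Corollary~\ref{cor:paths}, $\tilde b a$ is a term $I(x)$ of type $f(f(x)) = f(x)$ in context $x : X$.

Next we describe $\ap_f$. The context $(x, y : X,\ p : x = y)$ has one shape, with positions $\widehat S \oplus P$. In it, the term $\ap_f(p)$ is a morphism $h \colon \widehat S \oplus P \to P$ with $\varepsilon h = e \varepsilon \pi_2$. The computation rule $\ap_f(\refl) \equiv \refl$ says that $h$ vanishes on $\widehat S$. Hence $h = \tilde e \pi_2$ for some $\tilde e \colon P \to P$ with $\varepsilon \tilde e = e \varepsilon$.

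By substitution, $\ap_f(I(x))$ is the morphism $\tilde e \tilde b a$, and $I(f(x))$ is $\tilde b a e = \tilde b d a$. Both are terms of the type $f(f(f(x))) = f(f(x))$. As a display map over $X$, this type has one shape and kernel $\ker \varepsilon \subseteq P$. The difference of the two terms is $(\tilde e \tilde b + \tilde b d)a$, and
\[
  \varepsilon(\tilde e \tilde b + \tilde b d) = eb + bd = 0 .
\]
So the difference factors as $\widehat S \to O^2 \to \ker \varepsilon$. Corollary~\ref{cor:paths} now provides the term $J(x)$. Abstracting over $x$ gives $I$ and $J$.
\end{proof}

\subsection{Independence of splitting}

\begin{proposition}\label{prop:nosplit}
The function $f$ has no closed splitting.
\end{proposition}
\begin{proof}
Suppose $(A,r,s)$ is one, and regard $r$ and $s$ as morphisms of $\Fam(\cD)$. By Corollary~\ref{cor:paths}, $rs$ is the identity on shapes. Since $X$ has exactly one shape, so does $A$, and thus $r$ and $s$ are morphisms of $\cD$.

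By the same corollary, $rs + \id$ and $sr + e$ factor through projectives. They are $\cP$-finite by Theorem~\ref{thm:positions}, so Proposition~\ref{prop:obstruction} gives $\tau(e^2 + e) \in \wp(R)$. But \eqref{eq:node} gives
\[
  \tau(e^2 + e) = \tau(ba) = \tau(ab) = c,
\]
which contradicts Lemma~\ref{lem:c}.
\end{proof}

\begin{theorem}\label{thm:main}
$\MLTT \nvdash \QS$: in the context of a type $X : \U_0$ and a quasi-idempotent $(f,I,J)$ on it, no splitting of $f$ is derivable. Moreover, $\MLTT$ has a model with such a quasi-idempotent in which, for every $n$, the type
\[
  \neg \sum_{A : \U_n}\ \sum_{r : X \to A}\ \sum_{s : A \to X} (rs \sim \id_A) \times (sr \sim f)
\]
has a closed term, while the empty type has none.
\end{theorem}
\begin{proof}
A derivable splitting could be instantiated at the quasi-idempotent of Proposition~\ref{prop:quasi}, contradicting Proposition~\ref{prop:nosplit}.

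A closed type of $\Fam(\cD)$ has a closed term exactly when it has a shape, because the terminal context has positions $0$. By Proposition~\ref{prop:nosplit}, the displayed $\Sigma$ type therefore has no shapes. It is thus isomorphic to the empty type, which has no closed term.
\end{proof}

\section{Variations}\label{sec:variations}

Theorem~\ref{thm:main} shows that $\QS$ is a proper extension of $\MLTT$. We now compare it with $\FE$, and then consider a second reading of Shulman's request for a finite construction.

\subsection{Splitting without function extensionality}

\begin{proposition}
$\MLTT + \QS \nvdash \FE$.
\end{proposition}
\begin{proof}
The $\FF$-vector spaces of size less than $\Theta$, with smallness measured by cardinality, form a position category in which every object is projective. By Corollary~\ref{cor:paths}, two terms of the resulting model are propositionally equal exactly when they agree on shapes. An identity type has at most one shape over each shape of its context, so every type is a set. Quasi-idempotents on sets split \cite[\S3]{Shulman2016}, so $\QS$ holds.

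Let $Y$ have one shape and positions $\FF$. The identity and zero maps of $Y$ are homotopic. They have different shapes in $Y \to Y$ by the proof of Proposition~\ref{prop:pi}, so they are not equal.
\end{proof}

This failure of $\FE$ is the linear form of Von Glehn's counterexample; see \cite[\S5.1]{CavalloHofer2026}. Since categorical univalence is also too weak to imply $\FE$, it is natural to compare the two principles.

\begin{question}
Does categorical univalence, in the sense of \cite{CavalloHofer2026}, imply that quasi-idempotents in the universe split?
\end{question}

\subsection{Finitary splittings}

One could also ask for a splitting whose \emph{type} is built by finite means, while allowing $\FE$ in its verification. Call a type \emph{finitary over $X$} if it is generated from $X$ and the unit type by $\Sigma$ types and identity types. The endpoints of the identity types may be arbitrary terms. The candidates refuted by Escard\'o and Kraus are of this form.

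All such candidates fail. The reason is a version of the familiar Euler characteristic obstruction to splitting idempotents by finite limits (cf.\ \cite[\S4.4.5]{Lurie2009}), and does not need our model.

\begin{proposition}
Even assuming $\FE$ and univalence, no splitting through a type finitary over $X$ is derivable in the context of $X : \U_0$ and a quasi-idempotent on $X$.
\end{proposition}
\begin{proof}
Give $X$ and the unit type depth $0$, give a $\Sigma$ type the maximum of the depths of its constituents, and let forming an identity type add $1$. Suppose there is a splitting through a finitary type $A$ of depth $m$, and put $n \coloneqq m + 2$.

In the simplicial model \cite{KapulkinLumsdaine2021}, let $E$ be an Eilenberg--Mac Lane space $K(\mathbb{Z}/2, n)$. Take $X \coloneqq E \times E$ and $f(x,y) \coloneqq (x,*)$, with $I$ and $J$ given by reflexivity. Splittings are unique up to equivalence \cite[\S3]{Shulman2016}, so $A \simeq E$.

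We claim that every fiber of a finitary type of depth $k \le m$ is $(n-k-1)$-connected and $n$-truncated, has finite homotopy groups, and has homotopy cardinality \cite{BaezDolan2001}
\[
  \chi \coloneqq \prod_{i \ge 1} |\pi_i|^{(-1)^i} \in 4^{\mathbb{Z}} .
\]
This holds for $X$ and the unit type. A fiber of an identity type is a path space in a simply connected space, hence equivalent to its loop space; this lowers connectivity by one and inverts $\chi$. A fiber of a $\Sigma$ type is the total space of a fibration whose base and fiber satisfy the claim, and $\chi$ is multiplicative by the long exact sequence. The claim follows by induction. But $\chi(E) = 2^{\pm 1}$, a contradiction.
\end{proof}

\section{Related work}\label{sec:related}

\subsection{Splitting theorems}

Shulman \cite[\S4]{Shulman2016} uses univalence and propositional truncation to exhibit a homotopy idempotent that does not split. Since $\FE$ holds there, his example admits no coherence $J$ and says nothing about $\QS$. The positive results without $\FE$ in \cite[\S3]{Shulman2016}, largely due to Escard\'o, all produce splittings in which $s$ is an embedding.

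Isaev \cite[Proposition 8.6]{Isaev2018} proves a version of Shulman's theorem for indexed type theories, assuming equalizers and an extensional power by $\NN$. Theorem~\ref{thm:main} shows that a power satisfying only the judgmental $\beta$ and $\eta$ rules is not enough. We know of no earlier model of $\MLTT$ that refutes $\QS$.

\subsection{Polynomial and Dialectica models}

The polynomial model is due to Von Glehn \cite{Glehn2015} and was developed further with Moss \cite{MossGlehn2018}. From Cavallo and H\"ofer \cite[\S\S4--6]{CavalloHofer2026} we take the strategy of proving independence through invariants of the positions that homotopies ignore. Our model is not an instance of Von Glehn's construction. There, context extension adds a summand to the positions, whereas here it forms an extension that need not split. This lets the identity types have nontrivial higher structure even though the shapes are sets.

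Dialectica-style exponentials in categories of families, including families of linear objects, are studied by Lucatelli Nunes and V\'ak\'ar \cite{LucatelliNunesVakar2024}. Proposition~\ref{prop:pi} is a dependent form of such a formula. Regarding maps that factor through a projective as null-homotopic goes back to Eckmann and Hilton \cite{Hilton1965}. The interpretation of identity types by path objects is due to Awodey and Warren \cite{AwodeyWarren2009}.

\subsection{Negative $K$-theory and traces}

Example~\ref{ex:node} was suggested by a known phenomenon. Idempotents in the singularity category of a scheme need not split, and the obstruction is the group $K_{-1}$; see for example \cite[Proposition B.1]{AAEKO2013}. Nodal curves are standard examples where this group is nonzero \cite[Exercise III.4.4]{Weibel2013}. Proposition~\ref{prop:obstruction} serves as an elementary substitute modulo $2$, and our proofs use no $K$-theory.

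The compatibility of traces with the Frobenius map is a classical tool for studying idempotents, as in Zalesskii's theorem \cite{Zalesskii1972}. The endomorphism ring of the new object in $\cP[F]$ is the double of a ring along an ideal, familiar from relative $K$-theory \cite{Milnor1971}. What Section~\ref{sec:positions} adds is a transfinite iteration of this doubling, which supplies enough projectives for all products while retaining the trace.

\end{document}
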